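\documentclass{amsart}
\usepackage{amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\geo}{\varphi^{geo}}

\begin{document}

\title[Equilibrium states of the Katok map]{A short proof of uniqueness of equilibrium states for the Katok map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Wang's theorem that the Katok map has a unique equilibrium state for every H\"older potential whose value at the neutral fixed point is less than its pressure, and for the geometric $t$-potential with $t<1$. We show that two ergodic equilibrium states, neither of them at the fixed point, would make a generating function grow at least like $(1-z)^{-2}$, although it is $O((1-z)^{-1})$. The proof needs no orbit decomposition, Gibbs measure, tower or countable Markov shift, and the slow-down exponent need not be small.
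\end{abstract}

\maketitle

\section{Introduction}

The Katok map \cite{Kat79} is obtained from a hyperbolic automorphism of $\T$ by slowing the motion near the origin until the origin becomes a neutral fixed point. It remains topologically conjugate to the automorphism, so every continuous potential has an equilibrium state. Uniqueness is harder. Bowen's theorem \cite{Bow74} requires the Birkhoff sums along nearby orbit segments to differ by a bounded amount, and this can fail for segments that linger near the origin.

Pesin, Senti and Zhang \cite{PSZ19} used a Young tower to prove uniqueness for the geometric $t$-potentials with $t$ in a bounded interval $(t_0,1)$. Wang \cite{Wan21} reached all $t<1$, and also treated H\"older potentials, by verifying the orbit decomposition criterion of Climenhaga and Thompson \cite{CT16}. In this paper we prove Wang's uniqueness results by a direct counting argument.

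We first fix the notation. The Katok map $\widetilde G$ depends on an exponent $\alpha$ and a size $r_0$, see \S3. We allow any $\alpha\in(0,1)$, and $r_0$ only has to be small enough for Katok's construction. We write $\delta_0$ for the Dirac measure at the origin, $P$ for the topological pressure, and $\geo=-\log\|D\widetilde G|_{\widetilde E^u}\|$ for the geometric potential, where $\widetilde E^u$ is the unstable line field of $\widetilde G$. The next two statements are Theorems 1.1 and 1.2 of \cite{Wan21}, where $\alpha$ is assumed to be small.

\begin{theorem}\label{thm:holder}
Let $\varphi\colon\T\to\R$ be H\"older continuous with $\varphi(0)<P(\varphi)$. Then $\widetilde G$ has exactly one equilibrium state for $\varphi$.
\end{theorem}

\begin{theorem}\label{thm:geo}
For every $t<1$, the map $\widetilde G$ has exactly one equilibrium state for $t\geo$.
\end{theorem}

We deduce both from a statement that makes no assumption on the pressure.

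\begin{theorem}\label{thm:main}
Let $f\colon\T\to\R$ be H\"older continuous and let $t\in\R$. Then $\widetilde G$ has at most one ergodic equilibrium state for $f+t\geo$ other than $\delta_0$.
\end{theorem}

The proof has two parts. The first is a uniqueness criterion for shifts of finite type (Theorem \ref{thm:criterion}). It asks for Bowen's bound only between visits to a set of positive measure, and we prove it from Kac's formula and Jensen's inequality. The second part finds such a set for each ergodic measure other than $\delta_0$. Its main ingredient is the monotonicity of the quadratic form $v_1^2-v_2^2$ along the difference $v$ of two nearby orbits.

Let us place this among earlier results. Buzzi, Crovisier and Sarig \cite{BCS22} proved, for the same potentials and for general $C^{1+}$ diffeomorphisms, that a measured homoclinic class contains at most one ergodic hyperbolic equilibrium state. This offers another route to Theorem \ref{thm:main}, through Pesin theory and countable Markov shifts, so our contribution is the proof rather than the statement. The closest argument to ours is that of Pavlov \cite{Pav19}. The idea of gluing segments typical for two different equilibrium states, and the observation that such segments have no long overlaps, are his. His theorems need sublogarithmic distortion on \emph{all} orbit segments, and Lemma \ref{lem:lower} is what lets us do without any such bound. Further comparisons are made in \S5.3. The large deviation and multifractal results of \cite{Wan21} are not discussed here.

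The paper is organized as follows. In \S2 we prove the uniqueness criterion. In \S3 we define the Katok map and prove two one-step inequalities. In \S4 we iterate them to control Birkhoff sums. In \S5 we deduce the three theorems.

\section{Main technique}

\subsection{Pressure}

Let $T$ be a homeomorphism of a compact metric space, let $\varphi$ be continuous, and write $S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ T^k$. The pressure $P(\varphi)$ is the supremum of $h_\mu(T)+\int\varphi\,d\mu$ over invariant probability measures $\mu$, or equivalently over ergodic ones. A measure attaining it is an equilibrium state. We use the following textbook facts \cite{Wal82}. If $T$ is expansive, then equilibrium states exist, and almost every ergodic component of an equilibrium state is again one. If $T$ is a subshift, then
\begin{equation}\label{eq:pressure}
P(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\exp\Big(\max_{[w]}S_n\varphi\Big).
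\end{equation}
Here words are nonempty and admissible, $|w|$ is the length of $w$, and $[w]$ is the cylinder $\{x: x_0\dots x_{|w|-1}=w\}$.

\subsection{A uniqueness criterion}

For the rest of this section, $(\Sigma,\sigma)$ is a two-sided topologically mixing shift of finite type and $\varphi\colon\Sigma\to\R$ is continuous.

\begin{definition}\label{def:bowen}
A Borel set $B\subset\Sigma$ is a \emph{Bowen set} for $\varphi$ if there is a constant $K$ such that
\[
|S_n\varphi(x)-S_n\varphi(y)|\le K
\]
whenever $n\ge1$, $x\in B\cap\sigma^{-n}B$ and $y\in[x_0\dots x_{n-1}]$.
\end{definition}

Note that a Borel subset of a Bowen set is a Bowen set.

\begin{theorem}\label{thm:criterion}
Let $\mu$ and $\mu'$ be ergodic equilibrium states for $\varphi$. If there are Bowen sets $B$ and $B'$ with $\mu(B)>0$ and $\mu'(B')>0$, then $\mu=\mu'$.
\end{theorem}

\subsection{Proof of the criterion}

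After subtracting a constant from $\varphi$, we assume $P(\varphi)=0$. By mixing, there is $\tau$ such that any two words $u,v$ can be joined into a word by inserting exactly $\tau$ letters between them. Choose one such word for each pair and call it $u*v$. Put
\[
q(w)=\exp\Big(\min_{[w]}S_{|w|}\varphi\Big),\qquad Z_n=\sum_{|w|=n}q(w),\qquad b=e^{\tau\|\varphi\|_\infty}.
\]
Since $q$ is defined by a minimum, we have, with no regularity assumption on $\varphi$,
\begin{equation}\label{eq:super}
q(u)\,q(v)\le b\,q(u*v).
\end{equation}

\begin{lemma}\label{lem:upper}
$Z_n\le b$ for every $n\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:super}, $Z_mZ_n\le bZ_{m+\tau+n}$. Hence $Z_n^k\le b^{k-1}Z_{k(n+\tau)-\tau}$ for all $k\ge1$. By \eqref{eq:pressure}, $\limsup_N Z_N^{1/N}\le1$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

For $B\subset\Sigma$ and $0<z<1$, consider the words read between two visits to $B$, not necessarily consecutive, and their generating function:
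\[
\W(B)=\{x_0\dots x_{n-1}: n\ge1,\ x\in B\cap\sigma^{-n}B\},\qquad
\Xi_B(z)=\sum_{w\in\W(B)}q(w)z^{|w|}.
\]

\begin{lemma}\label{lem:lower}
Let $\mu$ be an ergodic equilibrium state, and let $B$ be a Bowen set with constant $K$ and $\mu(B)>0$. Then
\[
\Xi_B(z)\ge e^{-K}\mu(B)\sum_{j\ge1}z^{j/\mu(B)}.
\]
In particular, $\liminf_{z\uparrow1}(1-z)\,\Xi_B(z)>0$.
\end{lemma}

\begin{proof}
Let $p_w=\mu([w]\mid x_{-1},x_{-2},\dots)$ be the conditional probability of $[w]$ given the past, and let $I(x)=-\log p_{x_0}(x)$ be the information function, so that $\int I\,d\mu=h_\mu(\sigma)$. By invariance and the chain rule for conditional probabilities, $p_w=e^{-S_{|w|}I}>0$ almost everywhere on $[w]$. Conditioning on the past therefore gives
\[
\int_{[w]}e^{S_{|w|}I}\,d\mu=\int_{\{p_w>0\}}\frac{1_{[w]}}{p_w}\,d\mu=\mu\{p_w>0\}\le1 .
\]
Put $F=I+\varphi+\log z$. If $|w|=n$, then $e^{S_n\varphi}\le e^Kq(w)$ on $[w]\cap B\cap\sigma^{-n}B$. So the integral of $e^{S_nF}$ over this set is at most $e^Kq(w)z^n$. Summing over $w\in\W(B)$, we get
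\begin{equation}\label{eq:returns}
e^K\,\Xi_B(z)\ge\sum_{n\ge1}\int_{B\cap\sigma^{-n}B}e^{S_nF}\,d\mu=\sum_{j\ge1}\int_Be^{S_{R_j}F}\,d\mu,
\end{equation}
where $R_j(x)$ is the time of the $j$-th return of $x$ to $B$.

Since $\mu$ is an equilibrium state, $\int F\,d\mu=\log z$. Since $\mu$ is ergodic, Kac's formula gives $\int_BS_{R_1}F\,d\mu=\int F\,d\mu$. The first return map preserves $\mu|_B$, so $\int_BS_{R_j}F\,d\mu=j\log z$. By Jensen's inequality, the $j$-th term on the right of \eqref{eq:returns} is at least $\mu(B)z^{j/\mu(B)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose $\mu\neq\mu'$. Choose a word $\omega$ and a number $\beta$ with $\mu[\omega]>\beta>\mu'[\omega]$. Call a word $w$ \emph{heavy} if $\omega$ occurs in it more than $\beta|w|$ times, and \emph{light} otherwise. By Birkhoff's theorem, for $\mu$-almost every $x$ the word $x_{-k}\dots x_{-1}$ is heavy for all large $k$. Likewise, for $\mu'$-almost every $x$ the word $x_0\dots x_{k-1}$ is light for all large $k$. We shrink $B$ and $B'$, keeping $\mu(B)$ and $\mu'(B')$ positive, so that for some integer $L\ge1$ these statements hold on $B$ and on $B'$, respectively, for all $k\ge L$. Then every suffix of length at least $L$ of a word in $\W(B)$ is heavy, and every prefix of length at least $L$ of a word in $\W(B')$ is light.

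We claim that $(u,v)\mapsto u*v$ is at most $(\tau+L)$-to-one on $\W(B)\times\W(B')$. Suppose that $u*v=\bar u*\bar v$ and $|\bar u|\ge|u|+\tau+L$. The overlap of $\bar u$ and $v$ has length at least $L$, and it is both a suffix of $\bar u$ and a prefix of $v$. It is thus both heavy and light, which is impossible. As $u*v$ and $|u|$ determine the pair, the claim follows.

The claim, \eqref{eq:super} and Lemma \ref{lem:upper} give
\[
z^{\tau}\,\Xi_B(z)\,\Xi_{B'}(z)\le b(\tau+L)\sum_{n\ge1}Z_nz^n\le\frac{b^2(\tau+L)}{1-z}.
\]
By Lemma \ref{lem:lower}, the left side is at least a positive multiple of $(1-z)^{-2}$ for $z$ near $1$. This is a contradiction.
\end{proof}

\section{The Katok map and its properties}

\subsection{Construction}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $\lambda>1$ be its larger eigenvalue, and put $\ell=\log\lambda$. We use orthonormal coordinates $s=(s_1,s_2)$ in which $A=\operatorname{diag}(\lambda,\lambda^{-1})$. Fix $\alpha\in(0,1)$ and a small $r_0>0$. Let $\psi\colon[0,\infty)\to[0,1]$ be non-decreasing, concave and smooth away from $0$, with $\psi(u)=(u/r_0)^\alpha$ for $u\le r_0/2$ and $\psi(u)=1$ for $u\ge r_0$. Let $g^t$ be the flow on $\R^2$ of the vector field
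\[
X(s)=\ell\,\psi(|s|^2)\,(s_1,-s_2).
\]
Near the origin $X$ is homogeneous of degree $1+2\alpha$. So $X$ is $C^{1+\gamma}$ for some $\gamma\in(0,1)$, and $DX(0)=0$. It is also globally Lipschitz, say with constant $\Lambda$.

For $0\le t\le1$ we have $|g^ts|\ge|s|/\lambda$. Hence $g^1=A$ outside the disc $D$ of radius $\lambda\sqrt{r_0}$ about the origin, and we assume that this radius is less than $1/4$. Since $\psi(u)\ge u$ on $[0,1]$ by concavity, we also get
\begin{equation}\label{eq:speed}
\psi(|g^ts|^2)\ge\lambda^{-2}|s|^2\qquad\text{for }|s|\le1,\ 0\le t\le1 .
\end{equation}
Define $G\colon\T\to\T$ to be $g^1$ on $D$ and $A$ elsewhere. This is a $C^{1+\gamma}$ diffeomorphism with $DG(0)=\mathrm{Id}$. We take the following facts from Katok's construction.

\begin{proposition}[\cite{Kat79}; see also {\cite[\S2]{PSZ19}}]\label{prop:katok}
\leavevmode
\begin{enumerate}
\item $G$ is topologically conjugate to $A$.
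\item The unstable line field $E^u$ of $G$ is $DG$-invariant, is continuous away from the origin, and has slope $\eta(x)\in[-1,1]$ at each point $x$.
\item $G$ preserves a probability measure $\nu$ equivalent to area, and the Lyapunov exponent along $E^u$ is positive $\nu$-almost everywhere.
\end{enumerate}
\end{proposition}

At the origin we take $\eta(0)=0$. The function $\geo_G=-\log\|DG|_{E^u}\|$ is continuous on $\T$ and vanishes at the origin, because $DG(0)=\mathrm{Id}$.

The Katok map is $\widetilde G=\phi\circ G\circ\phi^{-1}$, where $\phi$ is a change of coordinates taking $\nu$ to area. All we need to know is that $\phi$ is a homeomorphism of $\T$, a smooth diffeomorphism of $\T\setminus\{0\}$, and a constant multiple of $s\mapsto|s|^{-\alpha}s$ near the origin. In particular, $\phi$ is H\"older continuous. Near the origin the field $\phi_*X$ is homogeneous of degree $(1+\alpha)/(1-\alpha)>1$, so $\widetilde G$ is $C^1$ and $D\widetilde G(0)=\mathrm{Id}$. Away from the origin $\widetilde E^u=D\phi(E^u)$. Thus $\geo$ is also continuous and vanishes at the origin.

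\subsection{Two one-step inequalities}

For $x\in\T$, let $|x|=d(x,0)<3/4$. A lift $s$ of $x$ with $|s|=|x|$ is at distance at least $1/2$ from every nonzero lattice point, so $g^1$ lifts $G$ on the disc of radius $1/4$ about $s$. When $d(x,y)\le1/4$, we write $x-y$ for the shortest vector from $y$ to $x$. Put
\[
Q(v)=v_1^2-v_2^2,\qquad \epsilon=\tfrac14e^{-\Lambda},\qquad c=\ell\lambda^{-2}e^{-2\Lambda},\qquad a(x)=c|x|^2 .
\]
Then $0\le a\le1$, and $a$ vanishes only at the origin.

\begin{lemma}\label{lem:Q}
If $d(x,y)\le\epsilon$, then $d(Gx,Gy)\le1/4$ and
\[
Q(Gx-Gy)-Q(x-y)\ge\big(a(x)+a(y)\big)\,|x-y|^2 .
\]
\end{lemma}

\begin{proof}
Let $s(t)$ and $\bar s(t)$ be the flow lines starting at the above lift of $x$ and at the nearby lift of $y$. Their difference $v=s-\bar s$ satisfies $e^{-\Lambda}|x-y|\le|v(t)|\le e^{\Lambda}|x-y|\le1/4$ for $0\le t\le1$, so $v(1)=Gx-Gy$. With $p=\psi(|s|^2)$ and $\bar p=\psi(|\bar s|^2)$, we have
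\[
\frac{d}{dt}Q(v)=2\ell\,\langle s-\bar s,\ ps-\bar p\bar s\rangle
=\ell\,(p+\bar p)\,|v|^2+\ell\,(p-\bar p)\big(|s|^2-|\bar s|^2\big).
\]
The last term is non-negative because $\psi$ is non-decreasing. By \eqref{eq:speed}, the term before it is at least $c(|x|^2+|y|^2)|x-y|^2$. Integrate over $0\le t\le1$.
\end{proof}

Let $M_x(\zeta)$ be the slope of the vector $DG(x)(1,\zeta)$, so that $\eta(Gx)=M_x(\eta(x))$.

\begin{lemma}\label{lem:slope}
There is $C_0$ such that for all $x,y\in\T$,
\[
|\eta(Gx)-\eta(Gy)|\le e^{-a(x)}|\eta(x)-\eta(y)|+C_0\,d(x,y)^\gamma .
\]
\end{lemma}

\begin{proof}
We first show that $M_x$ maps $[-1,1]$ into itself with Lipschitz constant at most $e^{-a(x)}$. This is clear for $x=0$. Along any other flow line, the variational equation shows that the slope $\zeta$ of a tangent vector satisfies
\[
\dot\zeta=-2\ell\,\Big[\psi\,\zeta+\psi'\cdot\big(|s|^2\zeta+s_1s_2(1+\zeta^2)\big)\Big],
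\]
where $\psi>0$ and $\psi'\ge0$ are evaluated at $|s|^2$. At $\zeta=\pm1$ the bracket equals $\pm\big(\psi+\psi'\cdot(s_1\pm s_2)^2\big)$, so $[-1,1]$ is forward invariant. On this interval the $\zeta$-derivative of the bracket is $\psi+\psi'\cdot(|s|^2+2s_1s_2\zeta)\ge\psi$. By \eqref{eq:speed}, the Lipschitz constant of $M_x$ is at most $\exp(-2\ell\lambda^{-2}|x|^2)\le e^{-a(x)}$.

In particular, the first coordinate of $DG(x)(1,\zeta)$ is bounded away from zero on $\T\times[-1,1]$. As $DG$ is $\gamma$-H\"older, this gives $|M_x(\zeta)-M_y(\zeta)|\le C_0\,d(x,y)^\gamma$. Now compare both $\eta(Gx)$ and $\eta(Gy)$ with $M_x(\eta(y))$.
\end{proof}

\section{Regularity of potential functions}

For $0<r<1$, define the closed set
\[
B_r=\Big\{x\in\T:\ \sum_{i=0}^{k-1}a(G^ix)\ge rk\ \text{ and }\ \sum_{i=1}^{k}a(G^{-i}x)\ge rk\ \text{ for all }k\ge1\Big\}.
\]

\begin{lemma}\label{lem:positive}
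If $\mu\ne\delta_0$ is an ergodic $G$-invariant probability measure, then $\mu(B_r)>0$ for some $r$.
\end{lemma}

\begin{proof}
By ergodicity, $\mu\{0\}=0$. So at almost every point, the forward and backward averages of $a$ are all positive and converge to $\int a\,d\mu>0$. Their infimum is then positive. Hence $\bigcup_{m\ge2}B_{1/m}$ has full measure.
\end{proof}

\begin{proposition}\label{prop:bowen}
Let $\varphi=f+t\geo_G$, where $f$ is H\"older continuous and $t\in\R$. For each $r\in(0,1)$ there is $K$ with the following property. If $x\in B_r\cap G^{-n}B_r$ and $d(G^kx,G^ky)\le\epsilon$ for $0\le k<n$, then $|S_n\varphi(x)-S_n\varphi(y)|\le K$.
\end{proposition}

\begin{proof}
Write $a_k=a(G^kx)$, $v_k=G^kx-G^ky$, $Q_k=Q(v_k)$ and $\Delta_k=|\eta(G^kx)-\eta(G^ky)|$. The constants below do not depend on $x,y,n,k$. For $0\le k\le n$ we have $|Q_k|\le|v_k|^2\le1$ and
\begin{equation}\label{eq:good}
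\sum_{i=0}^{k-1}a_i\ge rk,\qquad \sum_{i=k}^{n-1}a_i\ge r(n-k).
\end{equation}

\emph{Distances.} Since $|v_k|\le|G^kx|+|G^ky|$, Lemma \ref{lem:Q} gives, for $0\le k<n$,
\begin{equation}\label{eq:two}
Q_{k+1}-Q_k\ge a_k|Q_k|\qquad\text{and}\qquad Q_{k+1}-Q_k\ge\tfrac c2|v_k|^4 .
\end{equation}
If $Q_k\ge0$, the first inequality gives $1\ge Q_n\ge Q_k\prod_{i=k}^{n-1}(1+a_i)$. If $Q_k<0$, then all earlier $Q_i$ are negative, and it gives $|Q_k|\le\prod_{i=0}^{k-1}(1-a_i)$. We have $1+a\ge2^{a}$ and $1-a\le2^{-a}$ for $a\in[0,1]$, so \eqref{eq:good} yields
\[
-2^{-rk}\le Q_k\le2^{-r(n-k)}\qquad(0\le k\le n).
\]
By the second inequality in \eqref{eq:two}, $\frac c2|v_k|^4\le2^{-rk}+2^{-r(n-k-1)}$. Thus, with $\theta=2^{-r/4}$,
\begin{equation}\label{eq:dist}
|v_k|\le C_1\big(\theta^k+\theta^{n-k}\big)\qquad(0\le k<n).
\end{equation}

\emph{Slopes.} Fix $0\le k<n$ and let $j=\lfloor rk/2\rfloor$. By \eqref{eq:good} and $a\le1$, we have $\sum_{i=j}^{k-1}a_i\ge rk-j\ge rk/2$. Iterate Lemma \ref{lem:slope} from time $j$ to time $k$, starting with $\Delta_j\le2$. Using \eqref{eq:dist}, we obtain
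\begin{equation}\label{eq:slopes}
\Delta_k\le2e^{-rk/2}+C_0\sum_{i=j}^{k-1}|v_i|^\gamma
\le2e^{-rk/2}+C_2\big(\theta^{\gamma rk/2}+\theta^{\gamma(n-k)}\big).
\end{equation}

\emph{Birkhoff sums.} We have $\varphi(x)=\Phi(x,\eta(x))$, where
\[
\Phi(x,\zeta)=f(x)-t\log\frac{|DG(x)(1,\zeta)|}{|(1,\zeta)|}
\]
is H\"older continuous on $\T\times[-1,1]$. By \eqref{eq:dist} and \eqref{eq:slopes}, there are $C_3$ and $\rho\in(0,1)$ such that $|\varphi(G^kx)-\varphi(G^ky)|\le C_3(\rho^k+\rho^{n-k})$ for $0\le k<n$. Take $K=2C_3/(1-\rho)$.
\end{proof}

\section{Main Theorem}

\subsection{Verification of Theorem \ref{thm:main}}

We first pass from $\widetilde G$ to $G$.

\begin{lemma}\label{lem:transfer}
For every $G$-invariant probability measure $\mu$, we have $\int\geo\circ\phi\,d\mu=\int\geo_G\,d\mu$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is ergodic. Both sides vanish for $\delta_0$, so let $\mu\{0\}=0$. The function $J=\log\|D\phi|_{E^u}\|$ is continuous away from the origin, and there the chain rule gives
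\[
S_n(\geo\circ\phi-\geo_G)=J-J\circ G^n .
\]
Almost every point is recurrent, and at such a point the right side tends to $0$ along a subsequence. Divide by $n$ and apply Birkhoff's theorem.
\end{proof}

So $\phi$ matches the equilibrium states of $\widetilde G$ for $f+t\geo$ with those of $G$ for $\varphi=f\circ\phi+t\geo_G$, and it fixes $\delta_0$. Since $f\circ\phi$ is H\"older continuous, Proposition \ref{prop:bowen} applies to $\varphi$.

The automorphism $A$ has finite Markov partitions of arbitrarily small diameter \cite{Adl98,Bow75}. We carry one over to $G$ by Proposition \ref{prop:katok}(1). This gives a mixing shift of finite type $\Sigma$ and a continuous finite-to-one surjection $\pi\colon\Sigma\to\T$ with $\pi\circ\sigma=G\circ\pi$, such that the image of each one-letter cylinder has diameter at most $\epsilon$. Every ergodic measure of $G$ has an ergodic lift to $\Sigma$, and a finite-to-one factor map preserves the entropy of each invariant measure \cite{LW77}. Hence every ergodic equilibrium state for $\varphi$ lifts to an ergodic equilibrium state for $\varphi\circ\pi$.

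By Proposition \ref{prop:bowen}, each $\pi^{-1}(B_r)$ is a Bowen set for $\varphi\circ\pi$. Let $\mu$ and $\mu'$ be ergodic equilibrium states for $\varphi$, both different from $\delta_0$. By Lemma \ref{lem:positive}, each of their ergodic lifts gives positive measure to one of these sets. By Theorem \ref{thm:criterion} the lifts coincide, so $\mu=\mu'$. \qed

\subsection{Verification of Theorems \ref{thm:holder} and \ref{thm:geo}}

Let $\varphi=f+t\geo$ with $f$ H\"older continuous, and suppose that $\varphi(0)<P(\varphi)$. Then $\delta_0$ is not an equilibrium state, so Theorem \ref{thm:main} leaves at most one ergodic equilibrium state. The map $\widetilde G$ is conjugate to $A$ and hence expansive. By the facts in \S2.1, it has exactly one equilibrium state for $\varphi$. The case $t=0$ is Theorem \ref{thm:holder}.

For Theorem \ref{thm:geo} it remains to check that $P(t\geo)>0=t\geo(0)$ when $t<1$. As in \cite{Wan21}, we use Pesin's entropy formula: if a $C^{1+\gamma}$ diffeomorphism of a compact manifold preserves an absolutely continuous probability measure, then its entropy is the integral of the sum of the positive Lyapunov exponents \cite{Man81}. Let $\chi=-\int\geo_G\,d\nu$ be the mean exponent along $E^u$. Proposition \ref{prop:katok}(3) and the formula give $h_\nu(G)\ge\chi>0$. By Lemma \ref{lem:transfer},
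\[
P(t\geo)\ge h_\nu(G)-t\chi\ge(1-t)\chi>0 .
\]
This proves Theorem \ref{thm:geo}. \qed

\subsection{Comparison with earlier proofs}

The criterion of \cite{CT16} rests on the construction of an ergodic measure with a Gibbs property. To apply it, \cite{Wan21} splits every orbit segment into a good core and two bad ends, and estimates the pressure of the ends at two scales. Here the bad segments are never examined. Lemma \ref{lem:upper} holds for every continuous potential, and Lemma \ref{lem:lower} extracts enough good segments from the equilibrium state itself. On the geometric side, Lemma \ref{lem:Q} replaces the narrow cones and the local product structure, which is why $\alpha$ need not be small. Lemma \ref{lem:slope} and \eqref{eq:slopes} replace the Grassmannian estimates of \cite[\S6.2]{Wan21}. The longer methods do give more than uniqueness, namely Gibbs bounds in \cite{Wan21} and decay of correlations in \cite{PSZ19}.

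Besides Pavlov's gluing argument, we have borrowed several ideas. Lemma \ref{lem:upper} is the usual supermultiplicativity bound, as in \cite{Bow74}. Applying Jensen's inequality to the information function is classical, see for example \cite{Led74}. A Bowen property for segments that begin and end in a reference set is used, together with induced measures, by Climenhaga, Thompson and Wang \cite{CTW26} for flows on non-compact spaces. The sets $B_r$ are a pointwise version of the good orbit segments of \cite{BCFT18,Wan21}. Quadratic Lyapunov functions for pairs of orbits go back to Lewowicz \cite{Lew80}, and the equation for slopes is Katok's \cite{Kat79}. The coboundary relation in Lemma \ref{lem:transfer} appears in \cite[\S7.2]{Wan21}.

\end{document}
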